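\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\la}{\lambda}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title[A short proof of the semitoric degeneration theorem]{A short proof of the semitoric degeneration theorem for Hibi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

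\begin{document}

\begin{abstract}
Feigin and Makhlin showed that the Gr\"obner degenerations lying between a Hibi variety and its standard monomial degeneration are unions of Hibi varieties, and that they correspond to the regular subdivisions of the order polytope into order polytopes. We prove this theorem directly from the definitions, using one identity for supermodular functions and three inclusions of ideals. Neither the general theory of initial ideals of toric ideals nor that of Gr\"obner and secondary fans is needed. We then deduce the companion results on weight polytopes and flag varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Hibi varieties (\cite{H}) are the toric varieties of order polytopes (\cite{St}). They enter Lie theory through the toric degenerations of Grassmannians and flag varieties found in~\cite{GL,KM}. In~\cite{FM1} Feigin and Makhlin degenerate them further into \emph{semitoric} varieties, that is, varieties whose irreducible components are toric. The purpose of this paper is to give a short and elementary proof of their main theorem.

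Let $\mL$ be the lattice of order ideals of a finite poset $(P,<)$. The Hibi ideal $I^h$ is generated by the binomials $X_aX_b-X_{a\cap b}X_{a\cup b}$ with $a,b\in\mL$. One of its initial ideals is the ideal $I^m$ generated by the $X_aX_b$ with $a$ and $b$ incomparable. Let $K\subset\bR^\mL$ be the closure of the set of weights that produce $I^m$. Each face $F$ of $K$ gives an initial ideal $I^F$ of $I^h$, with zero set $Y^F$. A weight $w$ also assigns heights to the vertices of the order polytope $O(P,<)$ and so defines a regular subdivision $\Theta(w)$. The following is \cite[Theorem 2.2]{FM1}.

\begin{introthm}[cf.\ Theorem~\ref{main}]\label{thma}
The subdivision $\Theta(w)$ is constant on the relative interior of each face $F$ of $K$. This gives a bijection from the faces of $K$ to the regular subdivisions of $O(P,<)$ into order polytopes. The Hibi varieties of the parts are the irreducible components of $Y^F$.
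\end{introthm}

We know of two earlier proofs. The one in~\cite{FM1} checks convexity across the walls of the canonical triangulation of $O(P,<)$, using the description of $K$ from~\cite{M}. It then computes Hilbert functions to identify $I^F$ and finishes with the theory of secondary fans. The later paper~\cite{FM2}, which treats a wider class of polytopes, relies on a theorem of Zhu (\cite[Theorem 3]{Zh}, see also~\cite{S,BR,BKR}) describing the radical of any initial ideal of a toric ideal. This shortens the argument, but the decomposition into components is then imported rather than proved. One must also still show that $I^F$ is radical, match the Gr\"obner cones with the secondary cones and identify the parts.

The proof in Section~\ref{semitoric} uses none of these tools. Its first step is a lemma: $w$ is supermodular if and only if the parts of $\Theta(w)$ are order polytopes, and if and only if every chain of $\mL$ lies in a single part. Its second step is the sequence of inclusions
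\[J_w\subset\initial_wI^h\subset\bigcap_i\ker\varphi_i\subset J_w,\]
where $J_w$ is generated by the initial parts of the Hibi binomials and the $\varphi_i$ are the monomial parametrizations given by the parts. The ideal $J_w$ is what makes the argument short. It closes the cycle, so no dimensions are counted and no radicals are taken. It also depends only on the face containing $w$, so no fans need to be compared. Hibi's theorem that $I^h$ is prime and the inequalities defining $K$ come out as consequences.

The individual devices are known, and our contribution is their arrangement. The lemma rests on the classical facts that minimizers of a submodular function form a sublattice and that submodularity is a convexity condition (\cite{Lo,Fu}). Faces of the supermodular cone are described through such sublattices in~\cite[Section 6]{GK}, and the passage from a sublattice to an order is Birkhoff's, used also in~\cite[Section 1]{FM2}. Straightening of monomials goes back to~\cite{H}. The maps $\varphi_i$, the comparison of weights behind the middle inclusion and the sum of squares that makes straightening terminate all appear in~\cite{FM1}. A version of the middle inclusion for arbitrary homogeneous ideals is \cite[Theorem 3.10]{BCMS}.

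In Sections~\ref{weightpolytopes} and~\ref{flags}, which are not needed for Theorem~\ref{thma}, we deduce the other two principal results of~\cite{FM1}.

\begin{introthm}[cf.\ Theorem~\ref{main2}]
The parts of the subdivision lift to faces of the weight polytope $\Pi^F$. The union of the corresponding orbit closures in the toric variety of $\Pi^F$ is isomorphic to $Y^F$.
\end{introthm}

\begin{introthm}[cf.\ Theorem~\ref{mainflags}]
When $\mL$ indexes the Pl\"ucker coordinates of the complete flag variety, $I^F$ defines a flat semitoric degeneration of that variety. Its components correspond to the parts of a regular subdivision of the Gelfand--Tsetlin polytope into marked order polytopes.
\end{introthm}

\section{Preliminaries}\label{preliminaries}

This section contains only definitions and their immediate consequences.

\subsection{Order polytopes}

By Birkhoff's theorem, any finite distributive lattice is the lattice $\mL$ of order ideals (lower sets) of a finite poset $(P,<)$, and we fix such a presentation. The indicator vectors $v_a\in\bR^P$ of subsets $a\subset P$ satisfy
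\[v_a+v_b=v_{a\cap b}+v_{a\cup b}.\]

For a partial order $<'$ on $P$ let $\mM_{<'}$ be its set of order ideals and let
\[O(P,<')=\{x\in[0,1]^P\mid x_p\ge x_q\text{ whenever }p<'q\}\]
be its \emph{order polytope}. The \emph{level sets} of $x\in[0,1]^P$ are the sets $\{p\mid x_p\ge\theta\}$ with $0<\theta\le1$. They form a chain, and $x\in O(P,<')$ if and only if they all belong to $\mM_{<'}$. Averaging their indicator vectors over $\theta$ returns $x$, so the vertices of $O(P,<')$ are the $v_a$ with $a\in\mM_{<'}$. Likewise, an integer point $x$ of $kO(P,<')$ decomposes as
\begin{equation}\label{levels}
x=v_{a_1}+\dots+v_{a_k},\qquad a_j=\{p\mid x_p\ge j\}\in\mM_{<'}.
\end{equation}
If $O(P,<')\subset O(P,<)$, then $\mM_{<'}\subset\mL$. This means that $<'$ is \emph{stronger} than $<$, i.e.\ $p<q$ implies $p<'q$.

\subsection{Hibi varieties}

Let $R=\bC[X_a,a\in\mL]$. The \emph{Hibi ideal} $I^h\subset R$ is generated by the binomials
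\[d(a,b)=X_aX_b-X_{a\cap b}X_{a\cup b}.\]
For $<'$ stronger than $<$ let $I_{<'}\subset R$ be generated by the $d(a,b)$ with $a,b\in\mM_{<'}$ and the $X_c$ with $c\notin\mM_{<'}$. Its zero set is the \emph{Hibi variety} $H(\mM_{<'})\subset\bP(\bC^\mL)$.

For a lattice polytope $Q$ let $A(Q)$ be the algebra with basis $t^kz^x$, where $k\ge0$ and $x$ is a lattice point of $kQ$, graded by $k$. The toric variety of $Q$ is $\Proj A(Q)$. Define
\[\varphi_{<'}:R\to A(O(P,<')),\qquad
X_a\mapsto\begin{cases}tz^{v_a}&\text{if }a\in\mM_{<'},\\0&\text{otherwise.}\end{cases}\]
This homomorphism is surjective by~\eqref{levels}. We write $\varphi=\varphi_<$ and note that $\varphi(I^h)=0$.

\subsection{Initial ideals and the supermodular cone}

Given $w\in\bR^\mL$, the \emph{weight} of a monomial $X_{a_1}\cdots X_{a_k}$ is $w_{a_1}+\dots+w_{a_k}$. For $f\in R$ let $\initial_wf$ be the sum of its terms of least weight. For an ideal $I$ let $\initial_wI$ be the ideal spanned by the $\initial_wf$ with $f\in I$, and put $C(I,J)=\{w\mid\initial_wI=J\}$.

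A monomial $X_{a_1}\cdots X_{a_k}$ is \emph{standard} if the $a_j$ are pairwise comparable. The nonstandard monomials span an ideal $I^m$, and we set $K=\overline{C(I^h,I^m)}$.

Call $w$ \emph{supermodular} if
\[\delta_w(a,b)=w_{a\cap b}+w_{a\cup b}-w_a-w_b\]
is nonnegative for all $a,b\in\mL$. Such $w$ form a polyhedral cone $S$. Let $E(w)$ be the set of pairs $(a,b)$ with $\delta_w(a,b)=0$. As for any system of linear inequalities, $w,w'\in S$ lie in the relative interior of the same face if and only if $E(w)=E(w')$.

\subsection{Regular subdivisions}\label{subdivisions}

Given $w\in\bR^\mL$, let $h_1,\dots,h_m$ be all the affine functions $h$ on $\bR^P$ such that $h(v_a)\ge w_a$ for every $a\in\mL$ and the $v_a$ attaining equality affinely span $\bR^P$. Put
\[g_i(a)=h_i(v_a)-w_a\ge0,\qquad\mM_i=\{a\in\mL\mid g_i(a)=0\}\]
and $Q_i=\conv\{v_a\mid a\in\mM_i\}$. The \emph{regular subdivision} defined by $w$ is $\Theta(w)=\{Q_1,\dots,Q_m\}$, see~\cite[Chapter 7]{GKZ}. Its parts are the projections of the facets forming the upper boundary of $\conv\{(v_a,w_a)\}$, so they cover $O(P,<)$.

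Since the $v_a$ are vertices of the unit cube, $v_a\in Q_i$ if and only if $a\in\mM_i$. Also, $\mM_i\subset\mM_j$ only if $i=j$, because $h_i$ and $h_j$ then agree on an affinely spanning set.

\section{Semitoric degenerations from supermodular weights}\label{semitoric}

We state the theorem in full. Its first sentence is background material in~\cite{FM1}, but we prove it as well.

\begin{theorem}\label{main}
We have $K=S$, and the relative interior of each face $F$ of $K$ equals $C(I^h,I^F)$ for an ideal $I^F$. Let $Y^F\subset\bP(\bC^\mL)$ be the zero set of $I^F$.
\begin{enumerate}[label=(\alph*)]
\item For each face $F$ there are orders $<^F_1,\dots,<^F_{m(F)}$ on $P$, stronger than $<$, such that every $w\in C(I^h,I^F)$ satisfies
\[\Theta(w)=\{O(P,<^F_1),\dots,O(P,<^F_{m(F)})\}.\]
\item We have $I^F=\bigcap_iI_{<^F_i}$. The irreducible components of $Y^F$ are the varieties $H(\mM_{<^F_i})$, which are the toric varieties of the polytopes $O(P,<^F_i)$.
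\item Part (a) defines a bijection from the faces of $K$ to the regular subdivisions of $O(P,<)$ whose parts are order polytopes of partial orders on $P$.
\end{enumerate}
\end{theorem}

The proof rests on one combinatorial and one algebraic statement. Both use the notation of Subsection~\ref{subdivisions}.

\begin{lemma}\label{parts}
For $w\in\bR^\mL$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $w$ is supermodular.
\item Each $Q_i$ equals $O(P,<_i)$ for a partial order $<_i$ on $P$.
\item Each chain in $\mL$ is contained in some $\mM_i$.
\end{enumerate}
When they hold, $(a,b)\in E(w)$ if and only if some $\mM_i$ contains both $a$ and $b$.
\end{lemma}

\begin{proof}
Since $h_i$ is affine, for all $i$, $a$ and $b$ we have
\begin{equation}\label{key}
\delta_w(a,b)=g_i(a)+g_i(b)-g_i(a\cap b)-g_i(a\cup b).
\end{equation}

(i)$\Rightarrow$(ii). For $a,b\in\mM_i$ the left side of~\eqref{key} is nonnegative and the right side is nonpositive. Hence $(a,b)\in E(w)$ and $a\cap b,\,a\cup b\in\mM_i$. Now $Q_i$ lies in none of the hyperplanes $x_p=1$, $x_p=0$ and $x_p=x_q$. Therefore $\varnothing\in\mM_i$, each $p\in P$ lies in a smallest member $c_p$ of $\mM_i$, and the $c_p$ are pairwise distinct. Define a partial order by setting $p\le_iq$ when $c_p\subset c_q$, that is, when $p\in c_q$. A set $a$ is an order ideal for $<_i$ exactly when $a=\bigcup_{q\in a}c_q$, which holds exactly when $a\in\mM_i$. Thus $Q_i=O(P,<_i)$.

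(ii)$\Rightarrow$(iii). The members of a chain are the level sets of the centroid of their indicator vectors. This centroid lies in some $O(P,<_i)$, so its level sets lie in $\mM_{<_i}=\mM_i$.

(iii)$\Rightarrow$(i). Given $a$ and $b$, choose $\mM_i$ containing the chain $a\cap b\subset a\cup b$. Then~\eqref{key} reads $\delta_w(a,b)=g_i(a)+g_i(b)\ge0$, with equality only if $a,b\in\mM_i$.

The two directions of the last claim were obtained in the first and third steps.
\end{proof}

For supermodular $w$ put $\varphi_i=\varphi_{<_i}$. Let $J_w\subset R$ be the ideal generated by the $d(a,b)$ with $(a,b)\in E(w)$ and the $X_aX_b$ with $(a,b)\notin E(w)$.

\begin{proposition}\label{ideals}
If $w$ is supermodular, then
\[J_w=\initial_wI^h=\bigcap_i\ker\varphi_i,\]
and this ideal contains no standard monomial.
\end{proposition}

\begin{proof}
The generators of $J_w$ are the $\initial_wd(a,b)$, so $J_w\subset\initial_wI^h$.

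Next we show that $\varphi(f)=0$ implies $\varphi_i(\initial_wf)=0$, which gives $\initial_wI^h\subset\bigcap_i\ker\varphi_i$. Group the monomials of $f$ by their images under $\varphi$. Each group is killed by $\varphi$, and $\initial_wf$ is the sum of the initial parts of some of the groups. So we may assume that all monomials of $f$ have the same image $t^kz^x$. Such a monomial $X_{a_1}\cdots X_{a_k}$ has weight
\[\sum_jh_i(v_{a_j})-\sum_jg_i(a_j).\]
The first sum depends only on $k$ and $x$. The second is positive if $\varphi_i$ kills the monomial and is zero otherwise. Consequently, if $\varphi_i$ kills some monomial of $f$, it kills all those of least weight. If it kills none, then $\initial_wf=f$ and $\varphi_i(f)=\varphi(f)=0$.

Finally, let $f\in\bigcap_i\ker\varphi_i$. Modulo $J_w$, a factor $X_aX_b$ with $a,b$ incomparable can be replaced by $0$ or by $X_{a\cap b}X_{a\cup b}$. In a monomial $X_{a_1}\cdots X_{a_k}$ the latter replacement increases $\sum_j|a_j|^2$, which is at most $k|P|^2$. So $f$ is congruent modulo $J_w$ to a combination $f'$ of standard monomials. By the inclusions already proved, $\varphi_i(f')=0$ for all $i$. A standard monomial is recovered from its image $t^kz^x$ by~\eqref{levels}, so no cancellation occurs in $\varphi_i(f')$. But each standard monomial survives some $\varphi_i$, by Lemma~\ref{parts}(iii). This proves the last claim and shows that $f'=0$, i.e.\ $f\in J_w$.
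\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w=0$ the subdivision has one part, and Proposition~\ref{ideals} says that $I^h=\ker\varphi$. Applied to the poset $(P,<')$, this gives $I_{<'}=\ker\varphi_{<'}$. So $I_{<'}$ is prime and $H(\mM_{<'})$ is the toric variety of $O(P,<')$.

For any $w\in S$ we now have $\initial_wI^h=\bigcap_iI_{<_i}$. The variables outside $I_{<_i}$ are those indexed by $\mM_i$, so none of these primes contains another. They are therefore the minimal primes of $\initial_wI^h$.

It follows that for $w\in S$ the three objects $E(w)$, $\initial_wI^h$ and $\Theta(w)$ determine one another. Indeed, $E(w)$ determines $J_w=\initial_wI^h$, the minimal primes of this ideal determine $\Theta(w)$, and $\Theta(w)$ determines $E(w)$ by Lemma~\ref{parts}. So the relative interior of a face $F$ of $S$ yields a single initial ideal $I^F$ and a single subdivision, and either of them determines $F$. Every regular subdivision into order polytopes arises in this way, by the implication (ii)$\Rightarrow$(i). This proves (a), (b) and (c), given the first sentence of the theorem.

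To prove that sentence, let $u\notin S$. Some $\initial_ud(a,b)$ is then $-X_{a\cap b}X_{a\cup b}$, so $\initial_uI^h$ contains a standard monomial and differs from every $I^F$. Hence $C(I^h,I^F)$ is exactly the relative interior of $F$. Lastly, the weight $w_a=|a|^2$ has $\delta_w(a,b)=2|a\setminus b|\,|b\setminus a|>0$ for all incomparable $a,b$. So it is interior to $S$ and has $J_w=I^m$, whence $K=S$.
\end{proof}

\begin{example}
Let $P=\{1,2,3\}$ be an antichain, so that $O(P,<)$ is a cube and $I^h$ defines $(\bP^1)^3\subset\bP^7$. Take $w_P=1$ and $w_a=0$ for $a\ne P$. Then $h_i(x)=x_i$ for $i=1,2,3$, and $\mM_i$ consists of $P$ and the four subsets not containing $i$. The order $<_i$ places $i$ above the other two elements. The cube is divided into three square pyramids, and $(\bP^1)^3$ degenerates into three quadric cones.
\end{example}

\section{Weight polytopes}\label{weightpolytopes}

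Fix a face $F$ of $K$ and a point $w$ in its relative interior, and keep the notation $g_i$, $\mM_i$, $<_i$, $\varphi_i$. Since $K=S$, the linear span of $F$ is
\[U=\{u\in\bR^\mL\mid\delta_u(a,b)=0\text{ for all }(a,b)\in E(w)\}.\]
Equip $U^*$ with the lattice dual to $U\cap\bZ^\mL$, and let $\la_a\in U^*$ be the lattice point $u\mapsto u_a$. The \emph{weight polytope} of~\cite{FM1} is $\Pi^F=\conv\{\la_a\mid a\in\mL\}$. For each $p\in P$ the integer vector $((v_a)_p)_{a\in\mL}$ lies in $U$. Evaluation at these vectors is a linear map $\pi:U^*\to\bR^P$ that sends lattice points to lattice points and $\la_a$ to $v_a$. The following is \cite[Theorem 3.5]{FM1}.

\begin{theorem}\label{main2}
Let $\Phi_i=\conv\{\la_a\mid a\in\mM_i\}$.
\begin{enumerate}[label=(\alph*)]
\item Each $\Phi_i$ is a $|P|$-dimensional face of $\Pi^F$, and $\pi$ maps it bijectively onto $O(P,<_i)$. The union of the $\Phi_i$ equals the union of the simplices $\conv\{\la_a\mid a\in C\}$ over all maximal chains $C\subset\mL$.
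\item In the toric variety of $\Pi^F$, the union of the orbit closures corresponding to the $\Phi_i$ is isomorphic to $Y^F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{key} the vector $(g_i(a))_{a\in\mL}$ lies in $U$. As a functional on $U^*$ it is nonnegative on $\Pi^F$ and vanishes there exactly on $\Phi_i$, so $\Phi_i$ is a face.

By Lemma~\ref{parts}, $\la_a+\la_b=\la_{a\cap b}+\la_{a\cup b}$ for $a,b\in\mM_i$. Let $c_p$ be the principal $<_i$-ideal of $p$ and put $\varepsilon_p=\la_{c_p}-\la_{c_p\setminus p}$. If $p$ is $<_i$-maximal in $a\in\mM_i$, the relation for $a\setminus p$ and $c_p$ gives $\la_a=\la_{a\setminus p}+\varepsilon_p$. By induction on $|a|$, the integral affine map $x\mapsto\la_\varnothing+\sum_px_p\varepsilon_p$ sends $v_a$ to $\la_a$ for all $a\in\mM_i$. It is thus inverse to $\pi:\Phi_i\to O(P,<_i)$, and $\pi$ identifies $A(\Phi_i)$ with $A(O(P,<_i))$. Each point of $O(P,<_i)$ is a convex combination of the $v_a$ over a chain in $\mM_i$, and each maximal chain of $\mL$ lies in some $\mM_i$. This proves (a).

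The orbit closure corresponding to $\Phi_i$ is cut out by the kernel of the projection $A(\Pi^F)\to A(\Phi_i)$ that kills the monomials outside $A(\Phi_i)$. So the union in (b) is $\Proj B$, where $B$ is the image of $A(\Pi^F)$ in $\prod_iA(\Phi_i)$. The algebra $B$ is spanned by the images of the monomials lying in some $A(\Phi_i)$. By~\eqref{levels} each of these is a product of monomials $tz^{\la_a}$. Hence $X_a\mapsto tz^{\la_a}$ defines a surjection $R\to B$. Its components are the $\varphi_i$, so its kernel is $I^F$ by Proposition~\ref{ideals}.
\end{proof}

\section{Degenerations of flag varieties}\label{flags}

Let $\mL$ be the lattice of Pl\"ucker coordinates of a type A Grassmannian or complete flag variety, with the order given by semistandard tableaux. As in~\cite{FM1}, flatness comes from three known results. First, $I^h$ is an initial ideal of the Pl\"ucker ideal (\cite{GL}). Second, an initial ideal of an initial ideal of a homogeneous ideal $I$ is an initial ideal of $I$ (\cite[Proposition 1.13]{S}). Third, $R/I$ and $R/\initial_uI$ are the general and special fibres of a flat $\bC[t]$-algebra (\cite[Corollary 3.2.6]{HH}), which inherits any multigrading of $I$. Since $I^F$ is radical, its zero set is a flat degeneration of the variety in question. For a Grassmannian this zero set is $Y^F$, which is described above.

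For complete flags in $\bC^n$, the poset $P$ consists of the $p_{r,s}$ with $1\le r\le s\le n$ other than $p_{1,1}$ and $p_{n,n}$, ordered componentwise. The Pl\"ucker coordinate with indices $i_1<\dots<i_k$ corresponds to the order ideal formed by all $p_{r,s}$ with $s\le n-k$ and all $p_{r,n-j+1}$ with $j\le k$ and $r\le i_j-j$. Thus the coordinates on $\wedge^k\bC^n$ are indexed by the set $\mL_k$ of order ideals that contain $p_{r,r}$ precisely when $r\le n-k$. The degeneration is the zero set $Y^F_\mult$ of $I^F$ in $\bP_\mult=\prod_{k=1}^{n-1}\bP(\wedge^k\bC^n)$.

Let $W\subset\bR^P$ be the affine subspace given by $x_{r,r}=\frac{n-r}{n-1}$ for $1<r<n$. The section $O_\mult(P,<')=O(P,<')\cap W$ is a marked order polytope (\cite{ABS}), and $O_\mult(P,<)$ is the Gelfand--Tsetlin polytope. We again fix $w$ in the relative interior of $F$.

\begin{theorem}\label{mainflags}
\hfill
\begin{enumerate}[label=(\alph*)]
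\item The $m(F)$ polytopes $O_\mult(P,<_i)$ form a regular subdivision of $O_\mult(P,<)$: they are the maximal domains of linearity of the concave function $\widehat w=\min_ih_i$.
\item The variety $Y^F_\mult$ has $m(F)$ irreducible components, and they are isomorphic to the toric varieties of these polytopes.
\end{enumerate}
\end{theorem}

\begin{proof}
The graph of $\widehat w$ over $O(P,<)$ is the upper boundary of $\conv\{(v_a,w_a)\}$. So $\widehat w=h_i$ exactly on $Q_i$, and in the interior of $Q_i$ we have $h_i<h_j$ for $j\ne i$. Thus (a) follows once $W$ meets the interior of every $Q_i$. To find such a point, extend the prescribed values $x_{r,r}$ to a function $P\to(0,1)$ that strictly decreases along a linear extension of $<_i$.

By Theorem~\ref{main}, $Y^F_\mult$ is the union of the zero sets $V_i\subset\bP_\mult$ of the ideals $I_{<_i}$. A monomial with $l_k$ factors from each $\mL_k$ is sent by $\varphi$ to $t^{l_1+\dots+l_{n-1}}z^x$ with $x_{r,r}=l_1+\dots+l_{n-r}$. So the component of multidegree $(l,\dots,l)$ in $R/I_{<_i}=A(O(P,<_i))$ has a monomial basis indexed by the integer points of $lG_i$, where $G_i=(n-1)O_\mult(P,<_i)$. The sum of these components is the coordinate ring of $V_i$ in the Segre embedding. It is generated by the component with $l=1$, so $G_i$ is a lattice polytope and $V_i\simeq\Proj A(G_i)$.

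Finally, $\mM_i$ contains a maximal chain of $\mL$ and hence meets every $\mL_k$. Its indicator function therefore defines a point of $\bP_\mult$. This point lies in $V_i$ and in no other $V_j$, so the $V_i$ are the irreducible components.
\end{proof}

\begin{remark}
By~\eqref{levels}, each point of $O_\mult(P,<)\cap\frac1{n-1}\bZ^P$ is the centroid of $v_{a_1},\dots,v_{a_{n-1}}$ for a chain with $a_k\in\mL_k$. By Lemma~\ref{parts}(iii), the value of $(n-1)\widehat w$ there is $\sum_kw_{a_k}$. These are the heights used in \cite[Theorem 4.11]{FM1}, where they are assigned only to the vertices of the Gelfand--Tsetlin polytope. That statement should be read with heights at all of the above points, since the parts can have additional vertices. For $n=3$ and $F=K$ the two parts are separated by the plane $x_{1,3}=\frac12$, and their common vertex $(x_{1,2},x_{1,3},x_{2,3})=(1,\frac12,0)$ is the midpoint of an edge of $O_\mult(P,<)$.
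\end{remark}

\end{document}
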